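\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahlerity of Einstein four-manifolds: a short proof]{A short proof of the Li--Zhang theorem on K\"ahlerity of Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhang showed that a closed oriented Einstein four-manifold is anti-self-dual, or K\"ahler up to a double cover, if the middle eigenvalue of $W^+$ is at least $-\frac{S}{12}$. We give a short proof that uses no maximum principle and covers their extension to $\delta W^+=0$ with no further work. The hypothesis forces $W^+$ and $\Delta W^+$ to share a lowest eigenvector, and averaging over the geodesic flow shows that a trace-free symmetric tensor with this property is parallel.
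\end{abstract}

\maketitle

\section{Introduction}

The following question lies behind several characterizations of K\"ahler--Einstein surfaces.

\begin{question}\label{question}
Which curvature inequalities force the self-dual Weyl tensor of a closed Einstein four-manifold to be parallel?
\end{question}

The link with K\"ahler geometry goes back to Derdzi\'nski \cite{Der83}: a nonzero parallel self-dual Weyl tensor with a repeated eigenvalue singles out a K\"ahler form, up to sign. Micallef and Wang \cite{MW93} showed that half nonnegative isotropic curvature is one answer to Question \ref{question}. Wu \cite{Wu17} gave a short Bochner proof of this, and Polombo \cite{Pol92} had treated the strictly positive case. Li and Zhang \cite{LZ22} then found a weaker condition, which also allows negative scalar curvature. The aim of this note is to simplify the proof of their theorem.

We first fix notation. Manifolds are smooth and connected. On an oriented Riemannian four-manifold $(M^4,g)$, let $S$ be the scalar curvature and $\Lambda^+$ the rank-three bundle of self-dual two-forms. The curvature operator, compressed to $\Lambda^+$, equals $W^++\frac{S}{12}I$. Here the self-dual Weyl tensor $W^+$ is symmetric and trace-free, and we write its eigenvalues as
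\[
\lambda_1\le\lambda_2\le\lambda_3 .
\]
The metric is anti-self-dual if $W^+\equiv0$. On a K\"ahler surface the eigenvalues are $\frac S6,-\frac S{12},-\frac S{12}$ in some order, so equality holds in the hypothesis below.

\begin{theorem}[{\cite[Theorem 1.1]{LZ22}}]\label{thm:Einstein}
Suppose that a closed oriented Einstein four-manifold $(M^4,g)$ satisfies $\lambda_2\ge-\frac S{12}$ at every point. Then there are two possibilities.
\begin{enumerate}
\item $S\ne0$, and $(M,g)$ or a Riemannian double cover of it is K\"ahler--Einstein.
\item $W^+\equiv0$ and $S\ge0$. For $S>0$, the manifold is a round $\mathbb S^4$ or a Fubini--Study $\mathbb{CP}^2$. For $S=0$, it is flat or is universally covered by a K3 surface with a Calabi--Yau metric.
\end{enumerate}
\end{theorem}

The statement in \cite{LZ22} allows quotients of $\mathbb S^4$ and $\mathbb{CP}^2$, but there are no nontrivial oriented ones. By the second Bianchi identity, $W^+$ is divergence-free on an Einstein manifold, and Li and Zhang also proved a version that assumes only this.

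\begin{theorem}[{\cite[Theorem 1.8]{LZ22}}]\label{thm:harmonic}
Suppose that a closed oriented four-manifold $(M^4,g)$ satisfies $\delta W^+=0$ and $\lambda_2\ge-\frac S{12}$ at every point. Then there are two possibilities.
\begin{enumerate}
\item $S$ is a nonzero constant, and $(M,g)$ or a Riemannian double cover of it is K\"ahler.
\item $W^+\equiv0$ and $S\ge0$.
\end{enumerate}
\end{theorem}

Related work of Wu \cite{Wu21}, LeBrun \cite{LeB21}, and Catino and Dameno \cite{CD26} characterizes conformally K\"ahler metrics of positive scalar curvature. Those characterizations need $\lambda_3$ to be a simple eigenvalue, which fails on K\"ahler surfaces with $S<0$.

We now compare the two proofs. The argument of \cite{LZ22}, which is the only earlier proof we know, has four stages. Barrier inequalities and Calabi's strong maximum principle show that $\lambda_3-\lambda_1$ is constant. For Theorem \ref{thm:harmonic}, Derdzi\'nski's formulas for the gradients and Laplacians of the eigenvalues, in a moving eigenframe on an open dense set, then show that $S$ is constant unless $W^+\equiv 0$. Next, the eigenvalues are determined according to the sign of $S$. Finally, the K\"ahler form comes from Derdzi\'nski's theorem or from an integral argument of LeBrun.

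Our proof reaches $\nabla W^+=0$ in one step, before anything is known about $S$ or the eigenvalues. The new observation is that the hypothesis makes a lowest eigenvector of $W^+$ also a lowest eigenvector of $\Delta W^+$. This property alone implies parallelism, by Taylor's formula and the invariance of the Liouville measure. No eigenvalue or eigenvector has to be differentiated on the way, even in a weak sense, and neither the sign nor the constancy of $S$ plays a role. Once $W^+$ is parallel, the rest is linear algebra. Besides the standard Weitzenb\"ock formula, the only four-dimensional theorem we quote is Hitchin's classification. As in \cite{LZ22}, it serves only to name the manifolds in Theorem \ref{thm:Einstein}(2).

Some ingredients are borrowed. The case $j=3$ of identity \eqref{eq:gap} below is the reaction term in Li and Zhang's inequality for $\lambda_3-\lambda_1$. Testing a tensor on a parallel-transported eigenvector is familiar from Hamilton's maximum principle \cite{Ham86} and is also done in \cite{LZ22}. Integration over the unit tangent bundle is a classical device, used for instance by Gray \cite{Gra77} and Ros \cite{Ros85}. The double cover is the one in \cite{Der83,LeB21,LZ22}.

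Section 2 contains the whole argument and proves Theorem \ref{thm:Einstein}. Section 3 reads off Theorem \ref{thm:harmonic}.

\section{The Einstein Case}

We begin with two propositions, neither of which uses the Einstein condition. We write $\Delta=\operatorname{tr}\nabla^2$. A \emph{lowest eigenvector} of a symmetric endomorphism is an eigenvector for its smallest eigenvalue.

\begin{proposition}\label{prop:parallel}
Let $E$ be a Euclidean vector bundle with a metric connection over a closed Riemannian manifold $(M^n,g)$, and let $A$ be a smooth field of trace-free symmetric endomorphisms of $E$. If $A$ and $\Delta A$ have a common lowest eigenvector at each point, then $\nabla A=0$.
\end{proposition}

\begin{proposition}\label{prop:Weyl}
Assume that $(M^4,g)$ is closed and oriented, with $\delta W^+=0$ and $\lambda_2\ge-\frac S{12}$. Then $\nabla W^+=0$. If $W^+\not\equiv0$, then $S$ is a nonzero constant and $\frac S6$ is a simple eigenvalue of $W^+$.
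\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Let $\lambda$ and $q$ be the smallest eigenvalues of $A$ and $\Delta A$. Both are continuous functions on $M$. Fix $x\in M$ and a common lowest eigenvector $\omega\in E_x$ of unit length. For a unit vector $v\in T_xM$, let $\omega_t$ be the parallel transport of $\omega$ along the geodesic $\exp_x(tv)$. For $t>0$, Taylor's formula gives
\begin{align*}
\lambda(\exp_x tv)&\le\langle A\omega_t,\omega_t\rangle\\
&\le\lambda(x)+t\langle(\nabla_vA)\omega,\omega\rangle
+\tfrac{t^2}{2}\langle(\nabla^2_{v,v}A)\omega,\omega\rangle+Ct^3,
\end{align*}
where $C=\frac16\max_M|\nabla^3A|$. Average over the unit sphere $U_xM\subset T_xM$ with its rotation-invariant probability measure $dv$. The linear term drops out and $\nabla^2_{v,v}$ averages to $\frac1n\Delta$, so
\begin{equation}\label{eq:mean}
\int_{U_xM}\lambda(\exp_x tv)\,dv\le\lambda(x)+\tfrac{t^2}{2n}\,q(x)+Ct^3 .
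\end{equation}
This inequality no longer involves the choice of $\omega$.

By Liouville's theorem, the geodesic flow preserves the measure $dv\,dx$ on the unit tangent bundle. Hence the left side of \eqref{eq:mean} has the same integral over $M$ as $\lambda$. Integrating \eqref{eq:mean}, cancelling $\int_M\lambda$, dividing by $t^2$ and letting $t\to0$, we obtain
\begin{equation}\label{eq:integral}
\int_M q\ge0 .
\end{equation}
But $\Delta A$ is symmetric and trace-free, so $q\le0$, with equality only where $\Delta A=0$. Therefore $\Delta A\equiv0$, and $\int_M|\nabla A|^2=-\int_M\langle\Delta A,A\rangle=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Weyl}]
When $\delta W^+=0$, the classical Weitzenb\"ock formula (see \cite[(4.1c)]{MW93} or \cite[(9)]{LeB21}) reads
\[
\Delta W^+=\tfrac S2W^+-6\,W^+\circ W^++2|W^+|^2I,
\]
where $|W^+|^2=\lambda_1^2+\lambda_2^2+\lambda_3^2$. At any point, an eigenbasis of $W^+$ is thus also an eigenbasis of $\Delta W^+$, with eigenvalues $q_i=\frac S2\lambda_i-6\lambda_i^2+2|W^+|^2$. Since $\lambda_1+\lambda_2+\lambda_3=0$,
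\begin{equation}\label{eq:gap}
q_j-q_1=6(\lambda_j-\lambda_1)\left(\lambda_k+\tfrac S{12}\right)
\qquad\text{for }\{j,k\}=\{2,3\}.
\end{equation}
Both differences are nonnegative, because $\lambda_3\ge\lambda_2\ge-\frac S{12}$. So a lowest eigenvector of $W^+$ is a lowest eigenvector of $\Delta W^+$, and Proposition \ref{prop:parallel} gives $\nabla W^+=0$.

In particular, the $\lambda_i$ are constant and the $q_i$ vanish. Suppose that $W^+\not\equiv0$, so that $\lambda_3>\lambda_1$. Then \eqref{eq:gap} with $j=3$ gives $\lambda_2=-\frac S{12}$, and with $j=2$ it gives $(\lambda_2-\lambda_1)(\lambda_3-\lambda_2)=0$. Hence two eigenvalues equal $-\frac S{12}$ and the remaining one equals $\frac S6$. It follows that $S$ is a nonzero constant and that $\frac S6$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Einstein}]
Suppose first that $W^+\not\equiv0$. By Proposition \ref{prop:Weyl}, $S$ is a nonzero constant and $L=\ker(W^+-\frac S6I)$ is a parallel line subbundle of $\Lambda^+$. Its elements of length $\sqrt2$ form a double cover $M^*$ of $M$. Give $M^*$ the pulled-back metric $g^*$, and let $\omega$ be the tautological section of the pullback of $L$. Each derivative $\nabla_X\omega$ lies in $L$ and is orthogonal to $\omega$, so $\nabla\omega=0$. A self-dual two-form of length $\sqrt2$ can be written as $g^*(J\cdot,\cdot)$ with $J$ an orthogonal almost complex structure. Here $\nabla J=0$, so $g^*$ is K\"ahler. If $M^*$ is disconnected, each component is isometric to $M$, and $M$ itself is K\"ahler. This is case (1).

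If $W^+\equiv0$, the hypothesis reads $S\ge0$. Hitchin's classification (\cite{Hit74,Hit81}, see \cite[Theorem 13.30]{Bes87}) states that a closed oriented anti-self-dual Einstein four-manifold is homothetic to the standard $\mathbb S^4$ or $\mathbb{CP}^2$ if $S>0$, and is flat or universally covered by a Calabi--Yau K3 surface if $S=0$. This is case (2).
\end{proof}

\section{The Harmonic Self-Dual Weyl Case}

Proposition \ref{prop:Weyl} obtains the constancy of $S$ as a conclusion, so this case needs no new argument.

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
If $W^+\equiv0$, then $S\ge-12\lambda_2=0$. Otherwise, the first paragraph of the proof of Theorem \ref{thm:Einstein} applies unchanged, since it uses only Proposition \ref{prop:Weyl}.
\end{proof}

\begin{remark}
The usual Bochner argument with $|W^+|^2$ does not give these theorems, because its curvature term can have the wrong sign. For example, the values $S=12$ and $(\lambda_1,\lambda_2,\lambda_3)=(-2,-1,3)$ satisfy the hypothesis, but they give $(q_1,q_2,q_3)=(-8,16,-8)$ and $\langle\Delta W^+,W^+\rangle=-24$.
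\end{remark}

\begin{remark}
The derivation of \eqref{eq:integral} uses only that $q$ is continuous and equals $\langle(\Delta A)\omega,\omega\rangle$ at each point for some unit lowest eigenvector $\omega$ of $A$. For $A=W^+$, the function $q_1$ has these properties whether or not $\lambda_2\ge-\frac S{12}$. Summing \eqref{eq:gap} over $j$ and using $q_1+q_2+q_3=0$, we find that every closed oriented four-manifold with $\delta W^+=0$ satisfies
\[
\int_M\Big[(\lambda_2-\lambda_1)\left(\lambda_3+\tfrac S{12}\right)
+(\lambda_3-\lambda_1)\left(\lambda_2+\tfrac S{12}\right)\Big]\le0 .
\]
The hypothesis of Li and Zhang makes both terms of the integrand nonnegative.
\end{remark}

\end{document}
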